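\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}

\title{On the Signs of the $\gamma$-Coefficients of Symmetric Edge Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Higashitani, and Ohsugi showed that symmetric edge polytopes (SEPs) of regular matroids can have a negative $\gamma$-coefficient in every dimension at least $10$. Ferroni then found such examples among graphs, the smallest being of dimension $36$.

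We show that graphs give examples in every dimension at least $16$. In even dimension the negative coefficient can be the last one, so even the Charney--Davis inequality fails for graphs. Our examples can be drawn with one crossing, and this is best possible: for a planar graph with an even-dimensional SEP, we prove that the last $\gamma$-coefficient is the sum of the squares of the coefficients of a Pfaffian. We also prove that $M^*(K_{3,n})$ is a counterexample for every even $n\geq 6$, and that $\gamma_2\geq 0$ for every regular matroid.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice polytope} is a polytope whose vertices have integer coordinates. To a graph $G=([n],E)$ one attaches the lattice polytope
\[
\Sigma(G)=\conv\{\pm(e_i-e_j)\mid ij\in E\},
\]
called its \emph{symmetric edge polytope}, or \emph{SEP} \cite{MHNOH}. More generally, if a regular matroid $\calM$ is represented by a totally unimodular matrix with columns $a_e$, then its \emph{generalized SEP} is $\Sigma(\calM)=\conv\{\pm a_e\}$; see \cite{DJKK}, and \cite{DHO} for the history. Its dimension is the rank $r$ of $\calM$, and up to unimodular equivalence it depends only on $\calM$. We identify a graph with its cycle matroid.

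The \emph{$h^*$-polynomial} of $\Sigma(\calM)$ is defined by
\[
\sum_{k\geq 0}\bigl|k\Sigma(\calM)\cap\ZZ^r\bigr|\,t^k=\frac{h^*(\calM;t)}{(1-t)^{r+1}}.
\]
It is symmetric of degree $r$, so there is a unique polynomial $\gamma(\calM;u)=\sum_{i\leq r/2}\gamma_i(\calM)u^i$ with
\[
h^*(\calM;t)=(1+t)^r\,\gamma\Bigl(\calM;\frac{t}{(1+t)^2}\Bigr).
\]
We call $\Sigma(\calM)$ \emph{$\gamma$-nonnegative} if all $\gamma_i(\calM)\geq 0$. When $r=2m$, the last of these conditions reads
\begin{equation}\label{eq:CD}
\gamma_m(\calM)=(-1)^m h^*(\calM;-1)\geq 0.
\end{equation}
This is the \emph{Charney--Davis inequality}, named after the conjecture of \cite{CD} on flag spheres.

Ohsugi and Tsuchiya conjectured that the SEP of every graph is $\gamma$-nonnegative, and proved this for graphs with a vertex adjacent to all others \cite[Conjecture 5.11 and Theorem 5.3]{OT}. D'Al\`i, Juhnke-Kubitzke, K\"ohne, and Venturello proved that $\gamma_2\geq 0$ for all graphs \cite{DJKV}; see also \cite{CRV}. On the negative side, Davis, Higashitani, and Ohsugi \cite[Theorem 4.2]{DHO} found by computer that $\gamma_5=-148$ for the cographic matroid $M^*(K_{3,6})$. They deduced that generalized SEPs fail to be $\gamma$-nonnegative in every dimension at least $10$, and their computations suggested that $M^*(K_{3,n})$ fails for every even $n\geq 6$. Ferroni \cite{Ferroni} recently disproved the conjecture for graphs, using series-parallel graphs. His smallest example has dimension $36$, with $\gamma_{16}<0$ and $\gamma_{17}=\gamma_{18}=0$. In particular, it satisfies \eqref{eq:CD}.

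In this article we show that a subdivision of $K_5$ with $17$ vertices has $\gamma_8=-216$. It follows that for all $k\geq 8$ and $d\geq 2k$ some graph has a $d$-dimensional SEP with $\gamma_k<0$ (Theorem~\ref{thm:main}). So the conclusion of \cite[Theorem 4.2]{DHO} holds for ordinary SEPs from dimension $16$ on, and the Charney--Davis inequality fails for graphs. We then prove that this inequality does hold for every planar graph, by writing $\gamma_m$ as an explicit sum of squares (Theorem~\ref{thm:planar}). Hence the sphere is the only closed surface all of whose graphs satisfy \eqref{eq:CD}. For matroids, we compute the last $\gamma$-coefficient of $M^*(K_{3,n})$ for all $n$ and confirm the prediction of \cite{DHO} (Theorem~\ref{thm:K3n}), and we extend the inequality $\gamma_2\geq 0$ to all regular matroids (Theorem~\ref{thm:gamma2}). No proof depends on a computer calculation.

We do not determine the least dimension of a counterexample. It lies between $6$ and $16$ for graphs. For regular matroids it lies between $6$ and $10$, and we have not lowered the upper bound $10$ of \cite{DHO}.

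The article is organized as follows. Section~\ref{sec:background} expresses $h^*$ through a growth series and through simple polytopes. Section~\ref{sec:operations} studies contraction and subdivision. Section~\ref{sec:counter} constructs the counterexamples and states Theorems~\ref{thm:planar} and~\ref{thm:K3n}, which are proved in Sections~\ref{sec:planar} and~\ref{sec:K3n}.

\section{Background}\label{sec:background}

The material in this section is standard, and we include short proofs of the forms we need. We refer to \cite{Oxley} for matroids and to \cite{Ziegler} for polytopes.

\subsection{Regular Matroids and Growth Series}

Let $\calM$ be a regular matroid of rank $r$ on $E$, represented by a totally unimodular matrix $A$ with $r$ rows and columns $a_e$. Let $\calA$ be the set of nonzero vectors $\pm a_e$. We use the following property, which is inherited by the images of the $a_f$ in $\ZZ^r/\ZZ a_e$; these images represent $\calM/e$.
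\begin{itemize}
\item[(U)] Every basis of $\RR^r$ contained in $\calA$ is a basis of $\ZZ^r$, and in such a basis all coordinates of all vectors of $\calA$ belong to $\{0,\pm1\}$.
\end{itemize}
In particular, each circuit $C$ is the support of a vector $\chi_C\in\{0,\pm1\}^E$ in the kernel of $A$.

The polytope $\Sigma(\calM)$ is the unit ball of the norm $\|x\|=\min\{\sum_e|c_e| : x=\sum_e c_ea_e\}$. The minimum is attained on a basis. So by (U), if $x\in\ZZ^r$, then $\|x\|$ is the least number of vectors of $\calA$ with sum $x$. Therefore
\[
S(\calM;t):=\sum_{x\in\ZZ^r}t^{\|x\|}=\frac{h^*(\calM;t)}{(1-t)^r}.
\]
Throughout, $u=t/(1+t)^2$, so that $t=u+2u^2+\cdots$ and
\begin{equation}\label{eq:gammaS}
\gamma(\calM;u)=\Bigl(\frac{1-t}{1+t}\Bigr)^rS(\calM;t).
\end{equation}
If $s_i$ is the number of lattice points of norm $i$, then expanding \eqref{eq:gammaS} gives
\begin{equation}\label{eq:low}
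\gamma_0=1,\qquad \gamma_1=s_1-2r\geq 0,\qquad \gamma_2=s_2-2(r-1)s_1+2r(r-2).
\end{equation}
The series $S$, and hence $\gamma$, is multiplicative under direct sums. A single edge has $\gamma=1$, and a triangle has $\gamma=1+2u$.

\subsection{Simple Polytopes}

The \emph{$h$-polynomial} of a simple polytope $P$ is $h(P;t)=\sum_F(t-1)^{\dim F}$, summed over the nonempty faces; we put $h(\emptyset;t)=0$. It is symmetric of degree $\dim P$, so $h(P;-1)=0$ when $\dim P$ is odd. If a linear function $\lambda$ is nonconstant on every edge, then
\begin{equation}\label{eq:morse}
h(P;t)=\sum_{v}t^{\ind v},
\end{equation}
where $\ind v$ is the number of edges along which $\lambda$ decreases from the vertex $v$ \cite[Section 8.3]{Ziegler}. For arbitrary $\lambda$, call a face \emph{critical} if it is maximal among the faces on which $\lambda$ is constant.

\begin{lem}\label{lem:bott}
The number $\ind v$ has the same value $\ind F$ at all vertices of a critical face $F$, and
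\[
h(P;t)=\sum_{F\text{ critical}}t^{\ind F}h(F;t).
\]
\end{lem}

\begin{proof}
Each vertex lies in exactly one critical face $F$, spanned by the edges at that vertex on which $\lambda$ is constant. Up to a constant, $\lambda$ is a linear combination of the slacks of the facets containing $F$, and $\ind v$ is the number of negative coefficients. Now add a small generic linear function to $\lambda$ and apply \eqref{eq:morse} to $P$ and to each $F$.
\end{proof}

Let $L\subseteq\RR^E$ be the row space of $A$. For $b\in\RR^E$ and $\ell\in\RR^E_{>0}$, set
\[
P(b,\ell)=\{p\in b+L : |p_e|\leq\ell_e\text{ for all }e\},\qquad P_b=P(b,\mathbf 1).
\]
Thus $P_0$ is the polar dual of $\Sigma(\calM)$. An element $e$ is \emph{tight} at $p$ if $|p_e|=\ell_e$. We call $P(b,\ell)$ \emph{nondegenerate} if the tight elements at each of its points form an independent set. It is then empty or simple of dimension $r$, and the codimension of a face is the number of elements tight on it. We call $b$ \emph{generic} if $\langle b,\chi_C\rangle\notin\ZZ$ for every circuit $C$. Since $\langle p,\chi_C\rangle=\langle b,\chi_C\rangle$ on $b+L$, the polytope $P_b$ is nondegenerate for generic $b$.

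\begin{lem}\label{lem:perturb}
If $P=P(b,\ell)$ is nondegenerate and $(b,\ell)$ is close enough to $(0,\mathbf 1)$, then $h^*(\calM;t)=h(P;t)$.
\end{lem}

\begin{proof}
Write $p=b+A^Tz$. A vertex of $P$ is given by a basis $B$ and signs $(\sigma_e)_{e\in B}$, and its normal cone is generated by the lattice basis $(\sigma_ea_e)_{e\in B}$. There are finitely many pairs $(B,\sigma)$. Hence, for $(b,\ell)$ near $(0,\mathbf 1)$, any pair that gives a vertex of $P$ also gives a point of $P_0$. That is, there is a $z$ with $\langle z,\sigma_ea_e\rangle=1$ for $e\in B$ and $|\langle z,a_f\rangle|\leq1$ for all $f$. It follows that $\|\sum_B c_e\sigma_ea_e\|=\sum_B c_e$ whenever all $c_e\geq0$. Summing over the relatively open cones of the normal fan gives $S(\calM;t)=\sum_F(t/(1-t))^{r-\dim F}$. Thus $h^*(\calM;t)=t^rh(P;1/t)=h(P;t)$.
\end{proof}

\section{Contraction and subdivision}\label{sec:operations}

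The proof in \cite{DJKV} that $\gamma_2\geq0$ for graphs deletes a suitably chosen edge. We use contraction instead, for which every element works.

\begin{thm}\label{thm:gamma2}
Let $\calM$ be a regular matroid and let $e$ be an element that is not a loop. Then $\gamma_2(\calM)\geq\gamma_2(\calM/e)$. Consequently $\gamma_2(\calM)\geq0$, and every generalized SEP of dimension at most $5$ is $\gamma$-nonnegative.
\end{thm}

\begin{proof}
Put $a=a_e$, and let $\bar\calA$ be the set of nonzero images of $\calA$ in $\ZZ^r/\ZZ a$. The norm of a point $x$ of this quotient, taken with respect to $\calM/e$, is the least norm of a lift $x'\in\ZZ^r$. The function $k\mapsto\|x'+ka\|$ on $\ZZ$ is convex, integer valued, and tends to infinity in both directions, and each step changes it by at most $1$. So it attains its minimum at $w(x)+1$ consecutive integers, for some $w(x)\geq0$, and it grows by $1$ with each step away from them. Therefore
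\[
S(\calM;t)=\frac{1+t}{1-t}\,S(\calM/e;t)+W(t),\qquad W(t)=\sum_xw(x)t^{\|x\|}=W_1t+W_2t^2+\cdots.
\]
By \eqref{eq:gammaS},
\begin{equation}\label{eq:W}
\gamma_2(\calM)-\gamma_2(\calM/e)=W_2-2(r-1)W_1.
\end{equation}

Let $D\subseteq\bar\calA$ contain one vector from each pair $\pm x\in\bar\calA$ with $w(x)\geq1$. Each $x\in\pm D$ has two lifts $x'$ and $x'+a$ in $\calA$. It cannot have three, since $x'+2a=2(x'+a)-x'$ would contradict (U). Hence $W_1=2|D|$.

We claim that $D$ is linearly independent. Otherwise, a minimal dependent subset gives a relation $x_1+\cdots+x_k=0$ with $x_i\in\pm D$ and $k\geq3$. As the lifts $x_i'\in\calA$ vary, their sum runs through $k+1\geq4$ consecutive multiples of $a$. So for some choice $x'_k=ja-x_1'-\cdots-x'_{k-1}$ with $|j|\geq2$. The vectors $a,x_1',\dots,x'_{k-1}$ are independent, and this contradicts (U).

Extend $D$ to a basis $B\subseteq\bar\calA$, so that $|B|=r-1$. For $x\in\pm D$ and $y\in\pm B$ with $y\neq\pm x$, define
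\[
\varphi(x,y)=\begin{cases}x+y&\text{if }x+y\notin\bar\calA,\\ 2x+y&\text{if }x+y\in\bar\calA.\end{cases}
\]
In both cases $\varphi(x,y)$ is the sum of $x$ and a vector of $\bar\calA$, and it is neither zero nor in $\bar\calA$. So it has norm $2$, and the two lifts of $x$ show that $w(\varphi(x,y))\geq1$. By comparing coordinates in $B$, the only coincidences among these points are $\varphi(x,y)=\varphi(y,x)=x+y$ with $x,y\in\pm D$. In that case the lifts $x'+y'+ja$ for $j=0,1,2$ show that $w(x+y)\geq2$. Likewise, the points $2x$ with $x\in\pm D$ have norm $2$ and $w(2x)\geq2$, and they are not values of $\varphi$. Altogether,
\[
W_2\geq2|D|(2r-4)+4|D|=2(r-1)W_1,
\]
so \eqref{eq:W} is nonnegative. The remaining statements follow by induction on the rank and from \eqref{eq:low}.
\end{proof}

The next formula is the source of our negative coefficients.

\begin{prop}\label{prop:subdivide}
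Let $e$ be an edge of a graph $G$ that lies in a triangle, and let $G'$ be obtained by replacing $e$ with a path of length $3$. Then
\[
\gamma(G';u)=3u\,\gamma(G;u)+(1-u)\,\gamma(G-e;u).
\]
\end{prop}

\begin{proof}
The graphs $G$ and $G-e$ have the same rank, and the rank of $G'$ is larger by $2$. So the claim is equivalent to
\begin{equation}\label{eq:subdivide}
h^*(G';t)=3t\,h^*(G;t)+(1+t+t^2)\,h^*(G-e;t).
\end{equation}
Choose a small generic $b$ for $G$. It restricts to a generic vector for $G-e$. Assigning $b_e,0,0$ to the three new edges, all oriented like $e$, gives a generic vector for $G'$. Let $Q$ be the polytope $P_b$ of $G-e$. On the affine space $b+L$ of $G$, the coordinate $p_e$ is an affine function $\lambda$ of the other coordinates. The polytopes of $G$ and $G'$ are
\[
\{(p,q)\in Q\times[-1,1]^k : \lambda(p)=q_1+\cdots+q_k\}
\]
for $k=1$ and $k=3$, respectively. Their faces correspond to the pairs $(F,F')$ of faces of $Q$ and of $[-1,1]^k$ whose relative interiors have intersecting images in $\RR$. The face given by such a pair has dimension $\dim F+\dim F'-1$.

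Fix $F$, and let $J$ be the image under $\lambda$ of its relative interior. Since $e$ lies in a triangle and $b$ is small, $J\subseteq(-3,3)$. Since $b$ is generic, $J$ is a nonintegral point or an open interval. Let $\alpha=1$ if $J$ meets $(-1,1)$ and $\alpha=0$ otherwise, and let $\nu=|J\cap\{-1,1\}|$. Note that $\nu=0$ if $\alpha=0$. Put $s=t-1$, and sum $s^{\dim F'-1}$ over the faces $F'$ paired with $F$. For $k=1$ the sum is $\alpha+\nu/s$.

For $k=3$, the interior of the cube maps onto $(-3,3)$. Three squares map onto each of $(-3,1)$ and $(-1,3)$. Six edges map onto $(-1,1)$, and three onto each of $(-3,-1)$ and $(1,3)$. Three vertices map to each of $\pm1$, and the other two map to $\pm3$. So the sum is
\[
s^2+3(1+\alpha)s+6\alpha+3(\nu+1-\alpha)+\frac{3\nu}{s}=(1+t+t^2)+3t\Bigl(\alpha+\frac{\nu}{s}\Bigr).
\]
Multiplying by $s^{\dim F}$, summing over $F$, and applying Lemma~\ref{lem:perturb} gives \eqref{eq:subdivide}.
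\end{proof}

\section{Counterexamples and the Charney--Davis inequality}\label{sec:counter}

For a set $R$ of edges of the complete graph on $\{1,2,3,4\}$, let $C_R$ be the graph on $\{0,1,2,3,4\}$ whose edges are those of $R$ together with $01,02,03,04$. Let $\mu(R)\in\{0,1,2,3\}$ be the number of perfect matchings of $\{1,2,3,4\}$ contained in $R$. The following is a case of the formula of Ohsugi and Tsuchiya \cite[Theorem 5.3]{OT}; we verify it directly.

\begin{lem}\label{lem:cone}
We have $\gamma(C_R;u)=1+2|R|u+\bigl(4\mu(R)-2\binom{\mu(R)}2\bigr)u^2$.
\end{lem}

\begin{proof}
Here $r=4$, and $\calA$ consists of the vectors $\pm e_i$ and the vectors $\pm(e_i-e_j)$ with $ij\in R$. So $s_1=8+2|R|$. We count the points of norm $2$ by the size of their support.
\begin{itemize}
\item Size $1$: there are $8$ points $\pm2e_i$.
\item Size $2$: there are $12$ points $\pm(e_i+e_j)$, and $12-2|R|$ points $e_i-e_j$ with $ij\notin R$. Each $ij\in R$ gives six more, namely $\pm(2e_i-e_j)$, $\pm(2e_j-e_i)$, and $\pm2(e_i-e_j)$.
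\item Size $3$: the points $\pm(e_i+e_k-e_j)$ occur when at least one of $ij,kj$ lies in $R$, and $\pm(e_i+e_k-2e_j)$ occur when both do. This gives $8|R|$ points.
\item Size $4$: the point $e_i+e_k-e_j-e_l$ occurs when $R$ contains one of the matchings $\{ij,kl\}$ and $\{il,kj\}$. Each matching accounts for four such points, any two matchings share two points, and no point is shared by all three. This gives $c=4\mu(R)-2\binom{\mu(R)}2$ points.
\end{itemize}
Thus $s_2=32+12|R|+c$, and \eqref{eq:low} gives $\gamma_1=2|R|$ and $\gamma_2=c$.
\end{proof}

Let $G_0$ be the graph obtained from the complete graph on $\{0,1,2,3,4\}$ by replacing each of the six edges not containing $0$ with a path of length $3$. It has $17$ vertices and $22$ edges.

\begin{thm}\label{thm:main}
The $16$-dimensional polytope $\Sigma(G_0)$ has $\gamma$-vector
\[
(1,\ 12,\ 96,\ 520,\ 1788,\ 3936,\ 5050,\ 2664,\ -216).
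\]
For all $k\geq8$ and $d\geq2k$ there is a connected graph $G$, drawable in the plane with one crossing, such that $\dim\Sigma(G)=d$ and $\gamma_k(G)<0$. In particular, ordinary SEPs fail to be $\gamma$-nonnegative in every dimension at least $16$, and they fail the Charney--Davis inequality in every even dimension at least $16$.
\end{thm}

\begin{proof}
Each edge $ij$ that we subdivide lies in the triangle $0ij$, whatever is done to the other five. Applying Proposition~\ref{prop:subdivide} six times gives
\[
\gamma(G_0;u)=\sum_R(3u)^{|R|}(1-u)^{6-|R|}\,\gamma(C_R;u).
\]
The weights of the sets $R$ containing $j$ prescribed edges add up to $(3u)^j(1+2u)^{6-j}$. There are six edges, three perfect matchings, and three pairs of perfect matchings, and the matchings are pairwise disjoint. So Lemma~\ref{lem:cone} yields
\[
\gamma(G_0;u)=(1+2u)^6+36u^2(1+2u)^5+108u^4(1+2u)^4-486u^6(1+2u)^2.
\]
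Expanding gives the stated vector. In particular, $\gamma_8=108\cdot16-486\cdot4=-216$.

Now attach $k-8$ triangles and $d-2k$ pendant edges to $G_0$ at the vertex $0$. The resulting graph $G$ has $d+1$ vertices and, like $K_5$, has a drawing with one crossing. Its $\gamma$-polynomial is $(1+2u)^{k-8}\gamma(G_0;u)$, so $\gamma_k(G)=-216\cdot2^{k-8}$.
\end{proof}

Our second main result shows that the crossing is needed in order to violate \eqref{eq:CD}. Let $G$ be a connected loopless plane graph with vertex set $V$, where $|V|=2m+1\geq3$. Take a variable $y_F$ for each face $F$, including the unbounded one. Give an edge traversed from $v$ to $w$ the weight $y_F-y_{F'}$, where $F$ is the face on its left and $F'$ the face on its right. Let $\Omega(y)$ be the $V\times V$ matrix whose $(v,w)$-entry is the total weight of the edges from $v$ to $w$.

This matrix is skew-symmetric, and its row sums vanish because the weights around a vertex telescope. Hence all of its principal $2m\times2m$ minors are equal. Delete the row and column of any one vertex and let
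\[
\Pf_G(y)=\sum_\alpha c_\alpha y^\alpha
\]
be the Pfaffian of what remains. This is a homogeneous polynomial of degree $m$ with integer coefficients, well defined up to sign. Recall that $G$ is \emph{factor-critical} if $G-v$ has a perfect matching for every $v\in V$.

\begin{thm}\label{thm:planar}
For every connected loopless plane graph $G$ with $2m+1\geq 3$ vertices,
\[
\gamma_m(G)=\sum_\alpha c_\alpha^2.
\]
In particular $\gamma_m(G)\geq0$, and the inequality is strict if and only if $G$ is factor-critical.
\end{thm}

For example, the cycle of length $2m+1$ has $\Pf_G=\pm(y_1-y_0)^m$, so $\gamma_m=\sum_i\binom mi^2=\binom{2m}m$. If every face is a triangle, then the Pfaffian matrix-tree theorem of Masbaum and Vaintrob \cite{MV} says that $\Pf_G$ is a signed sum of the products of $m$ faces whose boundaries form a connected spanning subgraph. In this case $\gamma_m(G)$ counts such sets of faces. The nonnegativity in Theorem~\ref{thm:planar} does not extend to all $\gamma$-coefficients, since Ferroni's examples are planar.

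\begin{cor}
Let $X$ be a connected closed surface. The Charney--Davis inequality holds for all even-dimensional SEPs of graphs embeddable in $X$ if and only if $X$ is the sphere.
\end{cor}

\begin{proof}
Every planar graph has the same SEP as a connected loopless planar graph, so Theorem~\ref{thm:planar} handles the sphere. The graph $K_5$, and hence $G_0$, embeds in every other closed surface.
\end{proof}

Finally, we return to the matroids $\calM_n=M^*(K_{3,n})$ of \cite{DHO}, which have rank $2(n-1)$. Let $w_j$ be the number of sequences of $j$ roots of type $A_2$ with sum zero, that is, the number of closed $j$-step walks from the origin in the triangular lattice. Thus $(w_0,\dots,w_5)=(1,0,6,12,90,360)$.

\begin{thm}\label{thm:K3n}
For every $n\geq1$,
\[
\gamma_{n-1}(\calM_n)=\sum_{j=0}^{n-1}(-1)^j2^{\,n-1-j}w_j.
\]
This number is negative if and only if $n$ is even and $n\geq6$.
\end{thm}

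For $n=6$ the formula gives $32+48-48+180-360=-148$, the value computed in \cite{DHO}. In view of Theorems~\ref{thm:gamma2}, \ref{thm:main}, and~\ref{thm:K3n}, the coefficients whose nonnegativity remains undecided are $\gamma_3$ and $\gamma_4$ for regular matroids, and $\gamma_3,\dots,\gamma_7$ for graphs.

\section{Proof of Theorem~\ref{thm:planar}}\label{sec:planar}

We will realize $h^*(G;-1)$ as the constant term of a Laurent polynomial $K(y)$, and then identify $K(y)$ with $(-1)^m\Pf_G(y)\Pf_G(y^{-1})$. The identification rests on the next lemma, a form of the interpolation theorem of Dahmen and Micchelli \cite{DM} from the theory of box splines. For a Laurent polynomial $f=\sum_nf_ny^n$, we write $f(e^\theta)=\sum_nf_ne^{\langle n,\theta\rangle}$.

\begin{lem}\label{lem:interp}
Let $v_1,\dots,v_N$ be vectors in a lattice $\Lambda$ of rank $g$ that span $\Lambda\otimes\RR$, and suppose that any $g$ independent ones form a basis of $\Lambda$. Let $z\in\Lambda\otimes\RR$ lie on no lattice translate of a hyperplane spanned by some of the $v_i$. Suppose that $f$ has all its exponents in $\Lambda\cap(z+\sum_i[0,v_i])$ and that $f(e^\theta)$ vanishes to order greater than $N-g$ at $\theta=0$. Then $f=0$.
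\end{lem}

\begin{proof}
We use induction on $N$. If $N=g$, the translated parallelepiped contains exactly one lattice point. Then $f$ has a single term and vanishes at $\theta=0$, so $f=0$.

Let $N>g$, and number the vectors so that $v_1,\dots,v_{N-1}$ span. Put $v=v_N$ and $Z'=z+\sum_{i<N}[0,v_i]$. If $v=0$, discard it and apply induction. Otherwise, the image of $f$ in the group ring of $\Lambda/\ZZ v$ satisfies the hypotheses for the images of $v_1,\dots,v_{N-1}$, because $(N-1)-(g-1)=N-g$. So this image is zero, and $f=(1-y^v)f'$ for a Laurent polynomial $f'$.

If $n$ is an exponent of $f'$, then $f$ has exponents $n-iv$ and $n+jv$ for some $i\geq0$ and $j\geq1$. Hence $n$ and $n+v$ both lie in $Z'+[0,v]$, which forces $n\in Z'$ by convexity. Also, $f'(e^\theta)$ vanishes to order greater than $N-1-g$. By induction, $f'=0$.
\end{proof}

Let $\calF$ be the set of faces of $G$ and let $\Lambda\subseteq\ZZ^\calF$ be the lattice of vectors with coordinate sum zero. By Euler's formula its rank is $g=|E|-2m$. Orient the edges arbitrarily. For an edge $e$ with left face $F$ and right face $F'$, put $v_e=e_F-e_{F'}\in\Lambda$, and define $\partial p=\sum_ep_ev_e$ for $p\in\RR^E$.

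The $v_e$ are the columns of the incidence matrix of the dual graph. So a family of them is a basis of $\Lambda\otimes\RR$ exactly when it is indexed by the complement of a spanning tree of $G$, and it is then a basis of $\Lambda$. Moreover, $\ker\partial=L$ consists of the vectors $p_e=\pi(\text{head of }e)-\pi(\text{tail of }e)$ with $\pi\in\RR^V$.

For $X\subseteq\calF$ and $\beta\in\RR^\calF$, write $\beta(X)=\sum_{F\in X}\beta_F$. Let $\delta(X)$ be the set of edges with exactly one side in $X$. By the max-flow min-cut theorem, the zonotope $Z=\sum_e[-v_e,v_e]$ is
\begin{equation}\label{eq:zonotope}
Z=\{\beta\in\Lambda\otimes\RR : \beta(X)\leq|\delta(X)|\text{ whenever }\emptyset\neq X\subsetneq\calF\}.
\end{equation}
Fix a small $b\in\RR^E$ such that $\varepsilon=\partial b$ satisfies $0<|\varepsilon(X)|<1$ for all such $X$. If $X$ is the set of faces inside a cycle $C$, then $\langle b,\chi_C\rangle=\pm\varepsilon(X)$, so $b$ is generic. For $n\in\Lambda$, put
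\[
Q_n=\{p\in[-1,1]^E : \partial p=2n+\varepsilon\},\qquad K(y)=\sum_{n\in\Lambda}h(Q_n;-1)\,y^n.
\]
Each $Q_n$ equals $P_{b'}$ for some $b'\in b+\ZZ^E$, so it is nondegenerate. It is empty unless $2n+\varepsilon\in Z$. By Lemma~\ref{lem:perturb}, the constant term of $K$ is $h^*(G;-1)$.

The next proof counts tree edges according to their direction from a root, as in the formula of K\'alm\'an and T\'othm\'er\'esz \cite{KT}, but it does so for all the $Q_n$ at once.

\begin{lem}\label{lem:leading}
As $\theta\to0$ in $\RR^\calF$, we have $K(e^\theta)=\Pf_G(\theta)^2+O(|\theta|^{2m+1})$.
\end{lem}

\begin{proof}
At a vertex of $Q_n$, the tight edges form a spanning tree $T$, and $p|_T$ is a sign vector $\sigma\in\{\pm1\}^T$. Conversely, fix $T$ and $\sigma$, and write the equation $\partial p=2n+\varepsilon$ in the basis $(v_f)_{f\notin T}$. It says that each $p_f$ with $f\notin T$ is twice the corresponding coordinate of $n$ plus a fixed nonintegral number. So there is exactly one $n=n(T,\sigma)$ for which all $|p_f|\leq1$. Changing $\sigma_e$ from $-1$ to $1$ adds $v_e$ to $n(T,\sigma)$.

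Choose a root $o\in V$. We apply \eqref{eq:morse} with a linear function whose restriction to $L$ is $\sum_{v\in V}(\pi(v)-\pi(o))$. Consider the edge of $Q_n$ obtained by releasing $e\in T$. Along it, $\pi$ changes by a constant on the component of $T-e$ not containing $o$, and is fixed on the other component. The function therefore decreases exactly when either $e$ points away from $o$ and $\sigma_e=1$, or $e$ points towards $o$ and $\sigma_e=-1$. Summing over $\sigma$, we get
\[
K(y)=\sum_Ty^{n(T,-\mathbf 1)}\prod_{\substack{e\in T\\ \text{away from }o}}(1-y^{v_e})\prod_{\substack{e\in T\\ \text{towards }o}}(y^{v_e}-1).
\]
Put $y=e^\theta$. In both products, the factor for $e$ has no constant term, and its linear term is the weight of $e$ traversed towards $o$, evaluated at $\theta$. So, up to terms of order $2m+1$, the function $K(e^\theta)$ is the sum of the weights of the spanning arborescences directed towards $o$. By the directed matrix-tree theorem, this sum is the principal minor on $V-o$ of the weighted Laplacian. The row sums of $\Omega(\theta)$ vanish, so this Laplacian is $-\Omega(\theta)$, and the minor is $\Pf_G(\theta)^2$.
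\end{proof}

\begin{lem}\label{lem:support}
Every exponent $n$ of $\Pf_G(y)\Pf_G(y^{-1})$ lies in $\Lambda$ and satisfies $2n+\varepsilon\in Z$.
\end{lem}

\begin{proof}
Write $n=\alpha-\alpha'$, where $\alpha$ and $\alpha'$ are exponents of $\Pf_G$. Both have degree $m$, so $n\in\Lambda$. Let $\emptyset\neq X\subsetneq\calF$, let $Y=\calF-X$, and let $V_X$ be the set of vertices incident with a face in $X$.

Let $\Omega_X$ be obtained from $\Omega(y)$ by setting $y_F=0$ for $F\notin X$, so that $\Omega=\Omega_X+\Omega_Y$. The matrix $\Omega_X$ is supported on $V_X\times V_X$ and has zero row sums, so its rank is at most $|V_X|-1$. Every minor of $\lambda\Omega_X+\Omega_Y$ thus has degree at most $|V_X|-1$ in $\lambda$. Since $\Pf_G^2$ is a minor of $\Omega$, this gives $2\alpha(X)\leq|V_X|-1$. In the same way, $2\alpha'(Y)\leq|V_Y|-1$.

Each vertex of $V_X\cap V_Y$ is an endpoint of at least two edges of $\delta(X)$. Hence $|V_X\cap V_Y|\leq|\delta(X)|$, and $|V_X|+|V_Y|\leq2m+1+|\delta(X)|$. It follows that
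\[
2n(X)=2\alpha(X)+2\alpha'(Y)-2m\leq|\delta(X)|-1.
\]
Since $|\varepsilon(X)|<1$, the claim follows from \eqref{eq:zonotope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $f(y)=K(y)-(-1)^m\Pf_G(y)\Pf_G(y^{-1})$. The entries of $\Omega$ are sums of differences of variables, so $\Omega(e^{\pm\theta})=\pm\Omega(\theta)+O(|\theta|^2)$. Hence
\[
(-1)^m\Pf_G(e^\theta)\Pf_G(e^{-\theta})=\Pf_G(\theta)^2+O(|\theta|^{2m+1}).
\]
By Lemma~\ref{lem:leading}, $f(e^\theta)$ vanishes to order greater than $2m=|E|-g$. By Lemma~\ref{lem:support}, all exponents of $f$ lie in
\[
\tfrac12(Z-\varepsilon)=z+\sum_e[0,v_e],\qquad z=-\tfrac12\Bigl(\varepsilon+\sum_ev_e\Bigr).
\]
Each hyperplane spanned by some of the $v_e$ has the form $\beta(X)=0$ with $\emptyset\neq X\subsetneq\calF$, and $z(X)\notin\ZZ$. So Lemma~\ref{lem:interp} applies and gives $f=0$. Comparing constant terms, we obtain $h^*(G;-1)=(-1)^m\sum_\alpha c_\alpha^2$, which is the stated formula.

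It remains to decide when $\Pf_G\neq0$. The link between Pfaffians of flows and ear decompositions is known (compare \cite{SS}), and we give the short argument. If $G-v$ has no perfect matching, then deleting the row and column of $v$ shows that $\Pf_G=0$.

Conversely, suppose that $G$ is factor-critical. As $y$ ranges over $\RR^\calF$, the edge weights range over all real circulations on $G$, so it suffices to find one circulation with nonzero Pfaffian. By a theorem of Lov\'asz \cite{Lovasz}, $G$ can be built from a single vertex $o$ by successively attaching paths of odd length, whose two ends may coincide. We argue by induction along this construction, starting from the empty Pfaffian, which equals $1$. Suppose that the current graph has a circulation with Pfaffian $c\neq0$, and that we attach a path with $2k$ inner vertices. Add a flow of size $\eta$ around a cycle through the new path. A perfect matching of the new graph minus $o$ either uses $k+1$ edges of the path, or consists of $k$ edges pairing the inner vertices and a perfect matching of the old graph minus $o$. The new Pfaffian is therefore $\pm c\,\eta^k+O(\eta^{k+1})$, which is nonzero for small $\eta\neq0$.
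\end{proof}

\section{Proof of Theorem~\ref{thm:K3n}}\label{sec:K3n}

Let $U=\{x\in\RR^3 : x_1+x_2+x_3=0\}$ and $H=U\cap[-1,1]^3$. The vertices of the hexagon $H$ are the six roots $e_i-e_j$, its edges are parallel to roots, and its interior contains no lattice point other than $0$.

For $\calM_n$, the space $L$ is the space of circulations on $K_{3,n}$. Orient all edges away from the side with three vertices, and group them by their heads. Then $L=\{(f_1,\dots,f_n)\in U^n : \sum_jf_j=0\}$. Taking $b=(x,0,\dots,0)$ with $x\in U$, we get
\[
P_b=P_n(x):=\{(f_1,\dots,f_n)\in H^n : f_1+\cdots+f_n=x\}.
\]

\begin{lem}\label{lem:hexagon}
If $x\in U$ and $0<|x_i|<1$ for all $i$, then $h(P_n(x);t)=h^*(\calM_n;t)$.
\end{lem}

\begin{proof}
Consider a sum $F_1+\cdots+F_n$ of faces of $H$. If it has dimension less than $2$, it lies on a line $\{x_i=k\}$ with $k\in\ZZ$. Otherwise it is a polygon bounded by such lines. Since $x$ lies on none of these lines, $P_n(x)$ is nondegenerate, and its faces correspond to the tuples $(F_1,\dots,F_n)$ whose sum contains $x$. The set of these tuples does not change when $x$ is scaled towards $0$. Now apply Lemma~\ref{lem:perturb}.
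\end{proof}

\begin{prop}\label{prop:recursion}
The numbers $\eta_n=h^*(\calM_n;-1)$ satisfy $\eta_1=1$ and $\eta_{n+1}=w_n-2\eta_n$.
\end{prop}

\begin{proof}
The matroid $\calM_1$ has rank $0$, so $\eta_1=1$. For the recursion, fix $c<1$ close to $1$. Then choose $x\in U$ much smaller than $1-c$, with nonzero coordinates, and such that
\[
P=\{(f_1,\dots,f_n,f)\in H^n\times cH : f_1+\cdots+f_n+f=x\}
\]
is nondegenerate. This excludes only finitely many lines. By Lemma~\ref{lem:perturb}, $h(P;-1)=\eta_{n+1}$. Note that $x-cH$ lies in the interior of $H$.

Let $\xi(f)$ be the first coordinate of $f$ minus the third. It is nonzero on every root. With respect to $\xi$, the vertices $\pm(e_1-e_3)$ of $H$ have even index and the other four have index $1$. So for every root $v$,
\begin{equation}\label{eq:sign}
(-1)^{\ind v}=(-1)^{v_2},
\end{equation}
where $v_2$ is the second coordinate of $v$.

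We apply Lemma~\ref{lem:bott} to the function $\xi(f)$ on $P$. A face of $P$ is given by faces $F_1,\dots,F_n$ of $H$ and a face $F$ of $cH$; put $F'=F_1+\cdots+F_n$. Its projection to the last factor has dimension $\dim F+\dim F'-2$, and is parallel to a root if it is a segment. So $\xi(f)$ is constant on the face exactly when $\dim F+\dim F'=2$. There are three kinds of critical faces.

\smallskip
\noindent\textbf{Case 1: $F$ is a vertex $cv$.} The critical face is the whole fiber $P_n(x-cv)$, and its index is the index of $v$ in $H$. By Lemma~\ref{lem:hexagon} and \eqref{eq:sign}, these six faces contribute $(2-4)\eta_n=-2\eta_n$ to $h(P;-1)$.

\smallskip
\noindent\textbf{Case 2: $F$ and $F'$ are segments.} Let $F'$ be parallel to the root $\rho$, and let $\rho_i=0$. The $i$-th coordinate is a constant integer on $F'$. Since $F'$ meets $x-cH$, this integer is $0$. By maximality, no $F_j$ is an endpoint of an edge parallel to $\rho$. So each $F_j$ is either such an edge, with $i$-th coordinate $\pm1$, or one of the vertices $\pm\rho$, with $i$-th coordinate $0$. The number of edges among the $F_j$ is therefore even. The critical face has dimension one less than this number, so it contributes $0$.

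\smallskip
\noindent\textbf{Case 3: $F=cH$ and every $F_j$ is a vertex.} The sum of the roots $f_j$ is a lattice point in $x-cH$, so it is $0$. Conversely, each of the $w_n$ sequences of roots with sum $0$ gives a vertex of $P$. Each edge of $P$ at this vertex moves one $f_j$ along an edge of $H$, and moves $f$ in the opposite direction. So the vertex is a critical face of index $\sum_j(2-\ind f_j)$. This index is even by \eqref{eq:sign}, because $\sum_jf_j=0$. These faces contribute $w_n$.

\smallskip
Adding the three contributions proves the recursion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3n}]
Proposition~\ref{prop:recursion} gives $\eta_n=\sum_{j=0}^{n-1}(-2)^{n-1-j}w_j$, and $\gamma_{n-1}(\calM_n)=(-1)^{n-1}\eta_n$. This proves the formula. The first values are
\[
(\eta_1,\dots,\eta_6)=(1,-2,10,-8,106,148).
\]
Every root is the sum of exactly two ordered pairs of roots. Splitting the first step of a closed walk in these two ways shows that $w_{n+1}\geq2w_n$ for $n\geq1$. Hence
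\[
\eta_{n+2}=4\eta_n+w_{n+1}-2w_n\geq4\eta_n.
\]
So $\eta_n>0$ for all $n$ other than $2$ and $4$. Therefore $(-1)^{n-1}\eta_n$ is negative exactly when $n$ is even and $n\geq6$.
\end{proof}

\end{document}
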